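\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\1}{\mathbf 1}
\newcommand{\w}{\omega}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sVec}{\mathrm{sVec}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\FP}{FPdim}

\begin{document}

\title[$N=1$ superalgebras with $\tilde c<3/2$]{Classification of $N=1$ vertex operator superalgebras of effective central charge less than $3/2$}
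\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The simple extensions of all Neveu--Schwarz minimal models, unitary or not, are constructed and shown to be unique. As a consequence, the strongly rational $N=1$ vertex operator superalgebras of effective central charge less than $3/2$ are classified.
\end{abstract}
\maketitle

\section{Introduction}

The size of a rational conformal field theory is measured by its effective central charge $\tilde c$, which agrees with the central charge $c$ when the theory is unitary. A basic problem is to list the chiral algebras with small $\tilde c$. Modular invariance suggests candidates, but it does not show that a candidate exists, nor that its algebra structure is unique.

For $\tilde c<1$, Dong and Zhang \cite{DZ} and Mason \cite{M} reduced this problem to the study of extensions of Virasoro minimal models. The extensions of the unitary models were determined in \cite{DLin}. Ai, Dong and Lin \cite{ADL} then constructed four series of exceptional extensions of nonunitary models and proved their uniqueness. Their induction starts from a unitary model, and so reaches only certain congruence classes of the parameters. The case $c=\tilde c=1$ has recently been settled (see \cite{CGG}, \cite{GR}, \cite{X}).

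With $N=1$ supersymmetry the natural threshold is $3/2$. Here the minimal models $S_{p,q}$ form a two-parameter family, whose unitary members are those with $|p-q|=2$. For the unitary models, Cappelli \cite{Ca} listed the modular invariants. Carpi, Kawahigashi and Longo \cite{CKL} classified the extensions of the corresponding superconformal nets, and Gaudio \cite{Ga} carried their result over to vertex operator superalgebras. These arguments rest on operator algebras and do not apply when $|p-q|>2$.

In this paper we remove the unitarity assumption. We construct extensions of $S_{p,q}$ of types $D$, $E_6$, $DE_6$ and $E_8$ (Theorem \ref{existence}). We prove that each is unique and that there is no other proper simple extension (Theorem \ref{uniqueness}). The six exceptional unitary extensions thus belong to three infinite families. Exactly two of the extensions, those of type $E_6$ over $S_{2,12}$ and of type $E_8$ over $S_{30,4}$, have vectors of negative weight. Our main result is that the remaining extensions, together with the minimal models, are precisely the strongly rational $N=1$ vertex operator superalgebras with $\tilde c<3/2$ (Theorem \ref{main}). In fact rationality need not be assumed: it follows from simplicity and a bound on the growth of the weight spaces. The method also settles the case $\tilde c<3/2$ when the supercurrent is replaced by a field of weight $1/2$ (Theorem \ref{virasoro} and Corollary \ref{half}). We do not obtain a classification in the range $1<\tilde c<3/2$ when neither field is present.

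The proof combines three known ideas. The first is the growth argument of \cite{DZ}, \cite{M}. The second is that the Neveu--Schwarz algebra tensored with a free fermion contains two commuting Virasoro algebras \cite{CSS}, \cite{La}, \cite{BBFLT}. This plays the part that the Urod algebra plays in \cite{ADL}; for its use in the study of tensor categories see \cite{CMOY}. The third is the description of commutative algebras in a product of braided categories \cite{DNO}. It allows us to treat two categories of type $\mathfrak{sl}_2$ separately. Each of them is a Galois conjugate of a unitary category, to which the results of Kirillov and Ostrik \cite{KO} apply.

Section 2 collects the results that we quote. Section 3 describes the module category of $S_{p,q}$ and constructs the extensions. Section 4 proves uniqueness and the classification theorems.

\section{Preliminaries}

\subsection{Vertex operator superalgebras and effective central charges}

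A vertex operator superalgebra $V=\bigoplus_{n\in\frac12\Z}V_n$ is assumed to have finite dimensional weight spaces, which vanish for $n\ll0$. Its even part is $V_{\bar0}=\bigoplus_{n\in\Z}V_n$. It is of \emph{CFT type} if $V_n=0$ for $n<0$ and $V_0=\C\1$. It is \emph{strongly rational} if it is simple and of CFT type, and $V_{\bar0}$ is self-dual, rational and $C_2$-cofinite. In that case its \emph{effective central charge} is $\tilde c=c-24h_{\min}$, where $h_{\min}$ is the least conformal weight of an irreducible $V_{\bar0}$-module.

An \emph{extension} of $V$ is a vertex operator superalgebra which contains $V$ and has the same conformal vector $\w$. An \emph{$N=1$ vertex operator superalgebra} is one equipped with a nonzero vector $\tau\in V_{3/2}$ whose modes $G(r)=\tau_{r+1/2}$ satisfy
\begin{align*}
[L(n),G(r)]&=(\tfrac n2-r)G(n+r),\\
[G(r),G(s)]_+&=2L(r+s)+\tfrac c3(r^2-\tfrac14)\delta_{r+s,0}.
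\end{align*}
Isomorphisms of such superalgebras are required to preserve $\tau$.

For a module $M$ with real weights, put $\ch M=\tr_Mx^{L(0)}$ and define the \emph{growth} of $M$ by
\[
g(M)=\limsup_{t\downarrow0}\frac{6t}{\pi^2}\log\tr_Me^{-tL(0)}.
\]
The following fact is standard (cf. \cite{DM}).

\begin{lemma}\label{growth}
If $V$ is strongly rational, then $\tilde c$ is the largest growth of an irreducible $V_{\bar0}$-module. In particular $g(V)\le\tilde c$.
\end{lemma}

\begin{proof}
Let $Z_M(t)=\tr_Me^{-t(L(0)-c/24)}$, where $M$ runs over the irreducible $V_{\bar0}$-modules. By \cite{Z}, the functions $Z_M(t)$ span the same space as the functions $Z_M(4\pi^2/t)$. As $t\downarrow0$ the latter are all $O(e^{\pi^2\tilde c/6t})$, and at least one has exactly this order.
\end{proof}

Let $F$ be the free fermion superalgebra. It is generated by $\psi=\psi(-\frac12)\1$, where $[\psi(r),\psi(s)]_+=\delta_{r+s,0}$. Its conformal vector is $\w_F=\frac12\psi(-\frac32)\psi$, and $g(F)=\frac12$. A free fermion always splits off as a tensor factor \cite{GS}. Thus $U\mapsto U\otimes F$ identifies the extensions of $V$ with those of $V\otimes F$, and likewise for modules. Simplicity is preserved in both directions.

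\subsection{Extensions and \'etale algebras}

We refer to \cite{EGNO}, \cite{DMNO} for braided fusion categories. An algebra $A$ in such a category $\cC$ is \emph{\'etale} if it is commutative and separable, and \emph{connected} if $\Hom(\1,A)=\C$. The local modules of a connected \'etale algebra form a braided fusion category $\cC_A^0$. The connected \'etale algebras in $\cC^0_A$ are the same as the connected \'etale algebras in $\cC$ equipped with an embedding of $A$ \cite[Section 3]{DMNO}.

A simple algebra in a fusion category has a semisimple module category \cite{CST}. Hence a commutative algebra is simple if and only if it is connected \'etale. Suppose that such an algebra has a $\Z/2$-grading $A^+\oplus A^-$. Then $A^+$ is simple, since an ideal $I$ of $A^+$ is the degree zero part of $IA$. If $A^-\ne0$, simplicity also gives $A^-A^-=A^+$. So the grading is strong, and
\begin{equation}\label{graded}
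A^-\text{ is zero or an invertible object of }\cC^0_{A^+}.
\end{equation}

Let $\cC$ be a ribbon fusion category with twist $\theta$. We write $\cC^s=\cC\boxtimes\sVec$, and denote the odd copy of an object $X$ by $\Pi X$. An algebra in $\cC^s$ is said to be of \emph{vertex type} if it is connected \'etale and $\theta$ acts as $1$ on its even part and as $-1$ on its odd part.

\begin{theorem}[\cite{H}, \cite{HKL}, \cite{CKM}, \cite{CMSY}]\label{dictionary}
Let $W$ be a strongly rational vertex operator algebra. Then $\cC=\Rep W$ is a modular tensor category, and the following hold.

{\rm(1)} The simple vertex operator superalgebra extensions of $W$ are the same as the algebras $A$ of vertex type in $\cC^s$. The $\Z/2$-graded ordinary modules of such an extension form the category $(\cC^s)^0_A$.

{\rm(2)} A simple, purely even extension of $W$ of CFT type is strongly rational.
\end{theorem}

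\begin{theorem}[{\cite[Theorem 3.6]{DNO}}]\label{dno}
Let $\cC,\cD$ be braided fusion categories and let $E$ be a connected \'etale algebra in $\cC\boxtimes\cD$. Then there are connected \'etale algebras $A_1\in\cC$ and $A_2\in\cD$, fusion subcategories $\cC_1\subset\cC^0_{A_1}$ and $\cD_1\subset\cD^0_{A_2}$, and a braid-reversing equivalence $\phi:\cC_1\to\cD_1$, such that $A_1\boxtimes A_2$ is a subalgebra of $E$ and
\[
E\cong\bigoplus_{U\in\operatorname{Irr}\cC_1}U^*\boxtimes\phi(U)
\]
as a module over it.
\end{theorem}

\subsection{Virasoro and Neveu--Schwarz minimal models}

For coprime integers $a,b\ge2$, set
\[
c_{a,b}=1-\frac{6(a-b)^2}{ab},\qquad h^{a,b}_{r,s}=\frac{(br-as)^2-(a-b)^2}{4ab}.
\]
For $0<r<a$ and $0<s<b$, let $L^{a,b}_{r,s}$ be the irreducible Virasoro module of central charge $c_{a,b}$ and lowest weight $h^{a,b}_{r,s}$. The only isomorphisms among these are $L^{a,b}_{r,s}\cong L^{a,b}_{a-r,b-s}$. Put $\varphi=\prod_{n\ge1}(1-x^n)$.

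\begin{theorem}[\cite{IK2}, \cite{KW}, \cite{W}]\label{virfacts}
The universal Virasoro vertex operator algebra has growth $1$. It is simple unless $c=c_{a,b}$ for some $a,b$, and then its only proper nonzero quotient is $L^{a,b}_{1,1}$. This quotient is strongly rational, and its irreducible modules are the $L^{a,b}_{r,s}$. They have growth $1-\frac6{ab}$, and
\[
\varphi\,\ch L^{a,b}_{r,s}=\sum_{k\in\Z}\Big(x^{h^{a,b}_{r+2ka,s}}-x^{h^{a,b}_{-r+2ka,s}}\Big).
\]
The fusion products satisfy $L_{r,1}\otimes L_{1,s}\cong L_{r,s}$ and
\[
L_{2,1}\otimes L_{r,1}\cong L_{r-1,1}\oplus L_{r+1,1},\qquad
L_{1,2}\otimes L_{1,s}\cong L_{1,s-1}\oplus L_{1,s+1},
\]
where terms with labels out of range are omitted.
\end{theorem}

Call a pair of integers $p,q\ge2$ \emph{admissible} if $\{p,q\}\ne\{2,4\}$ and
\[
m=\frac{p+q}2\ \text{ is an integer prime to }p.
\]
Then $m\ge4$, $m$ is prime to $q$, and $p,q$ have no common odd prime factor. Either $p$ and $q$ are both odd, or they are both even and exactly one is divisible by $4$. Interchanging them if necessary, \emph{we always assume that $4\nmid p$}. Set
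\[
c^S_{p,q}=\frac32-\frac{3(p-q)^2}{pq},\qquad \Delta_{r,s}=\frac{(qr-ps)^2-(p-q)^2}{8pq}.
\]
For $0<r<p$ and $0<s<q$ with $r\equiv s\bmod2$, let $M_{r,s}\cong M_{p-r,q-s}$ be the irreducible Neveu--Schwarz module of central charge $c^S_{p,q}$ and lowest weight $\Delta_{r,s}$. The \emph{Neveu--Schwarz minimal model} is $S_{p,q}=M_{1,1}$.

\begin{theorem}[\cite{Ad}, \cite{GK}, \cite{IK1}, \cite{KW}]\label{nsfacts}
In an $N=1$ vertex operator superalgebra, the subalgebra generated by $\tau$ is either the universal Neveu--Schwarz superalgebra, which has growth $3/2$, or $S_{p,q}$ for an admissible pair $(p,q)$. Up to parity, the irreducible $S_{p,q}$-modules are the $M_{r,s}$. Moreover,
\[
\varphi\,\ch S_{p,q}=\ch F\sum_{k\in\Z}\big(x^{\Delta_{1+2kp,1}}-x^{\Delta_{-1+2kp,1}}\big).
\]
\end{theorem}

For $F$ and for the modules in Theorem \ref{virfacts}, the upper limit defining the growth is a limit. So growth is additive when we tensor with one of them.

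\section{Extensions of Neveu--Schwarz minimal models}

In this section we express the module category of $S_{p,q}$ in terms of two categories of type $\mathfrak{sl}_2$, and use this to construct extensions (Theorem \ref{existence}).

\subsection{Algebras in categories of type $\mathfrak{sl}_2$}

For $a\ge2$, let $\cP_a$ be the integer spin part of the modular category of $\mathfrak{sl}_2$ at level $a-2$. Its simple objects $X_r$ are indexed by the odd integers $0<r<a$. They have positive dimensions $\sin(\pi r/a)/\sin(\pi/a)$ and twists $\exp\big(2\pi i(r^2-1)/4a\big)$. Since $8\mid r^2-1$,
\begin{equation}\label{orders}
\text{the order of each twist divides $a$, and it is odd if $4\nmid a$.}
\end{equation}
A \emph{conjugate} of $\cP_a$ is a ribbon category obtained from $\cP_a$ by applying a field automorphism of $\C$. We keep the notation $X_r$ for its simple objects. Conjugation preserves \eqref{orders} and induces a bijection on algebras of vertex type.

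\begin{lemma}\label{conjugate}
The modules $L^{a,b}_{r,1}$ with $r$ odd span a ribbon subcategory $\cP^{a,b}$ of $\Rep L^{a,b}_{1,1}$, which is a conjugate of $\cP_a$.
\end{lemma}

\begin{proof}
This is the usual Temperley--Lieb argument (cf. \cite{FK}). Both categories are trivial if $a\le3$, so let $a\ge4$. The object $X=L_{2,1}$ is self-dual. A self-duality defines a tensor functor from the Temperley--Lieb category with loop value $\delta=\pm\dim X$, sending the generator to $X$. The endomorphisms of $X\otimes X$ are spanned by the identity and the Temperley--Lieb generator $e$. By the hexagon axiom the braiding is therefore $z+z^{-1}e$, where $\delta=-z^2-z^{-2}$.

The fusion rules show that $\dim L_{r,1}$ is, up to sign, the quantum integer $[r]$ in the variable $z^2$, and that $[a]=0$. Simple objects have nonzero dimension, so $z^4$ is a primitive $a$-th root of unity. The Jones--Wenzl projector on $r-1$ strands has image $L_{r,1}$ for $r<a$, and image zero for $r=a$. Hence the functor factors through the semisimple quotient of the Temperley--Lieb category. On the even part of this quotient it takes distinct simple objects to distinct simple objects, so it is a braided equivalence onto $\cP^{a,b}$.

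Multiplying $z$ by $i$ changes the associator and the braiding by an abelian $3$-cocycle on the grading group $\Z/2$, and so does not affect the even part. Thus any automorphism of $\C$ sending $z^4$ to $e^{2\pi i/a}$ takes $\cP^{a,b}$ to $\cP_a$ as a braided category. Finally, the twists on even powers of $X$ are determined by the braiding and $\theta_X^2$, and $\theta_X^{-2}$ is the double braiding on $\1\subset X\otimes X$. So the twists agree as well.
\end{proof}

We write $\langle r_1,\dots,r_k\rangle$ for an algebra with underlying object $\bigoplus_jX_{r_j}$, in which each summand is even or odd according as its twist is $1$ or $-1$.

\begin{proposition}\label{onefactor}
Let $\cP$ be a conjugate of $\cP_a$. Up to isomorphism, the algebras of vertex type in $\cP^s$ are the following, each occurring once:
\[
\begin{array}{ll}
\langle1\rangle,&\text{for every }a;\\
\langle1,a-1\rangle,&\text{for even }a>2;\\
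\langle1,7\rangle\text{ and }\langle1,5,7,11\rangle,&\text{for }a=12;\\
\langle1,11,19,29\rangle,&\text{for }a=30.
\end{array}
\]
The odd summands are $X_{a-1}$ when $4\mid a$, and $X_5$ when $a=12$.
\end{proposition}

\begin{proof}
We may assume that $\cP=\cP_a$. The purely even algebras are classified, with their uniqueness, in \cite[Section 6]{KO} (see also \cite{DLin}). They are $\langle1\rangle$, the algebra $\langle1,a-1\rangle$ for $2<a\equiv2\bmod4$, and the two algebras $\langle1,7\rangle$ and $\langle1,11,19,29\rangle$.

Suppose that $A_{\bar1}\ne0$. Then $4\mid a$ by \eqref{orders}. By \eqref{graded}, $A_{\bar1}=\Pi J$ for an invertible local $A_{\bar0}$-module $J$ with twist $-1$. If $A_{\bar0}=\langle1\rangle$, the only such module is $X_{a-1}$. Otherwise $a=12$ and $A_{\bar0}=\langle1,7\rangle$, the algebra of the conformal embedding of $\mathfrak{sl}_2$ at level $10$ in $\mathfrak{so}_5$ at level $1$. The only such module is then the vector module $X_5\oplus X_{11}$.

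In both cases $J$ has order two, dimension $1$ and twist $-1$, so its self-braiding is $-1$. Thus $\Pi J$ generates a copy of the symmetric category $\Rep(\Z/2)$. Hence $A_{\bar0}\oplus\Pi J$ has exactly one \'etale algebra structure over $A_{\bar0}$, up to isomorphism.
\end{proof}

\subsection{Tensoring with a free fermion}

Fix an admissible pair $(p,q)$, and put
\[
B=S_{p,q}\otimes F,\qquad W=L^{p,m}_{1,1}\otimes L^{q,m}_{1,1},\qquad B^{(n)}=L^{p,m}_{1,n}\otimes L^{q,m}_{1,n}.
\]
Using $p+q=2m$, one finds for all integers $r,s,n$ that
\begin{equation}\label{weights}
h^{p,m}_{r,n}+h^{q,m}_{s,n}=\Delta_{r,s}+\frac12\Big(n-\frac{r+s}2\Big)^2.
\end{equation}
In particular $B^{(n)}$ has lowest weight $(n-1)^2/2$. The following decomposition goes back to \cite{CSS}, \cite{La}. We give a proof that covers all admissible pairs.

\begin{theorem}\label{decomposition}
$B$ is an extension of $W$, and $B\cong\bigoplus_{n=1}^{m-1}B^{(n)}$ as a $W$-module.
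\end{theorem}

\begin{proof}
We first compare characters. For $a\in\{p,q\}$ and $n\in\Z$, put
\[
\Theta_a(n)=\sum_{k\in\Z}\Big(x^{h^{a,m}_{1+2ka,n}}-x^{h^{a,m}_{-1+2ka,n}}\Big)
=\sum_{j\equiv n\bmod 2m}\Big(x^{h^{a,m}_{1,j}}-x^{h^{a,m}_{1,-j}}\Big).
\]
This is an odd function of $n$ with period $2m$. Hence, by \eqref{weights},
\begin{align*}
\sum_{n=1}^{m-1}\Theta_p(n)\Theta_q(n)&=\sum_{n\in\Z}\Theta_p(n)\,x^{h^{q,m}_{1,n}}\\
&=\sum_{k\in\Z}\big(x^{\Delta_{1+2kp,1}}-x^{\Delta_{-1+2kp,1}}\big)\sum_{j\in\Z}x^{j^2/2}.
\end{align*}
By the Jacobi triple product identity, the last factor equals $\varphi\,(\ch F)^2$. Theorems \ref{virfacts} and \ref{nsfacts} now give
\begin{equation}\label{characters}
\ch B=\sum_{n=1}^{m-1}\ch B^{(n)},\qquad g(B)=2-\frac6{pm}-\frac6{qm}=2-\frac{12}{pq}.
\end{equation}

Next we embed $W$. Let $\w$ be the conformal vector of $S_{p,q}$, and put $c=c^S_{p,q}$ and $y=\tau\otimes\psi$. Then
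\[
\w_1y=\tfrac32y,\quad(\w_F)_1y=\tfrac12y,\quad y_1y=-2\w-\tfrac{4c}3\w_F,\quad y_3y=-\tfrac{2c}3\1.
\]
Define
\[
e=\frac{q\w+(2p-q)\w_F+\sqrt{-pq}\,y}{p+q},\qquad
f=\frac{p\w+(2q-p)\w_F-\sqrt{-pq}\,y}{p+q}.
\]
The products above give $e_1e=2e$, $f_1f=2f$ and $e+f=\w+\w_F$. Since $B$ has no vectors of weight one, $e$ and $f$ are commuting Virasoro vectors. Their central charges are
\[
\frac{qc+p-q/2}{p+q}=c_{p,m}\quad\text{and}\quad\frac{pc+q-p/2}{p+q}=c_{q,m}.
\]

Let $U_e$ and $U_f$ be the subalgebras they generate, and let $I$ be the maximal ideal of $U_f$. The kernel of $U_e\otimes U_f\to B$ is a $U_f$-submodule. It meets $U_e\otimes\1$, the zero eigenspace of $f_1$, trivially, so it lies in $U_e\otimes I$. If $U_e$ were the universal Virasoro algebra, we would get
\[
g(B)\ge g(U_e\otimes L^{q,m}_{1,1})=2-\frac6{qm},
\]
contrary to \eqref{characters}. So $U_e$ is simple. By symmetry so is $U_f$, and $e,f$ generate $W$.

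Finally we decompose $B$. The vector $\psi$ is a lowest weight vector for $W$ with weights $(h^{p,m}_{1,2},h^{q,m}_{1,2})$, so it generates a copy of $B^{(2)}$. Let $B'$ be the sum of all $W$-submodules of $B$ that are isomorphic to some $B^{(n)}$. The modes of $\psi$ map a copy of $B^{(n)}$ to vectors with weights in $n^2/2+\Z$. By the fusion rules, these vectors lie in a sum of copies of $B^{(n\pm1)}$ and of
\[
L^{p,m}_{1,n+1}\otimes L^{q,m}_{1,n-1},\qquad L^{p,m}_{1,n-1}\otimes L^{q,m}_{1,n+1}.
\]
The weights of the last two modules are congruent modulo $\Z$ to $n^2/2+np/m$ and $n^2/2+nq/m$. As $0<n<m$ and $m$ is prime to $pq$, they do not occur. So $B'$ is stable under the modes of $\psi$.

The subalgebra generated by $W$ and $\psi$ contains $\w_F$, $\w$, $y$ and $\tau=-\psi(\frac12)y$, so it is $B$. Therefore $B'=B$. The $B^{(n)}$ have distinct lowest weights, so their characters are linearly independent. By \eqref{characters}, each occurs once.
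\end{proof}

Let $\cC=\Rep W=\Rep L^{p,m}_{1,1}\boxtimes\Rep L^{q,m}_{1,1}$, and put $U_{r,s}=L^{p,m}_{r,1}\otimes L^{q,m}_{s,1}$. These modules are pairwise nonisomorphic because $m>2$. Let $\cO$ be the fusion subcategory of $\cC^s$ with simple objects $U_{r,s}$ and $\Pi U_{r,s}$, where $r\equiv s\bmod2$. The objects with $r,s$ odd form a subcategory
\[
\cO^+=(\cP^{p,m}\boxtimes\cP^{q,m})^s.
\]
The summands of $B$ that lie in $\cO$ are $B^{(1)}$ and $B^{(m-1)}$. The latter is the invertible object $U_{p-1,q-1}$, taken with the parity of $m$. So
\[
D=B^{(1)}\oplus B^{(m-1)}
\]
is a subalgebra of $B$. It is \'etale because the pairing $B\otimes B\to\1$ is nondegenerate.

\begin{theorem}\label{equivalence}
The functor $N\mapsto B\otimes_DN$ is a braided equivalence $\cO^0_D\to(\cC^s)^0_B$. Up to parity, it takes $D\otimes U_{r,s}$ to $M_{r,s}\otimes F$.

Consequently, the simple extensions of $S_{p,q}$ correspond bijectively, up to isomorphism, to the algebras of vertex type in $\cO$ equipped with an embedding of $D$.
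\end{theorem}

\begin{proof}
The fusion product of $B^{(n)}$ and $U_{r,s}$ is the simple module $L^{p,m}_{r,n}\otimes L^{q,m}_{s,n}$. Comparing twists, we find that their double braiding is $(-1)^{(n-1)(r+s-2)}=1$. So $\cO$ centralizes $B$. It follows that all $D$-modules in $\cO$ are local, and that induction is a braided tensor functor with values in local $B$-modules.

For $U,U'\in\cO$ we have
\begin{align*}
\Hom_B(B\otimes U,B\otimes U')&=\Hom(U\otimes U'^*,B)\\
&=\Hom(U\otimes U'^*,D)=\Hom_D(D\otimes U,D\otimes U').
\end{align*}
Every $D$-module is a summand of a free one, so the functor is fully faithful.

We have $(r,s)\ne(p-r,q-s)$, since otherwise $p$ and $r+s=m$ would both be even. Hence $D\otimes U_{r,s}$ is simple, and so is $B\otimes U_{r,s}$. By \eqref{weights} the latter has lowest weight $\Delta_{r,s}$, attained at $n=(r+s)/2$. Thus it is $M_{r,s}\otimes F$ up to parity. By Theorem \ref{nsfacts}, every simple $B$-module is in the image, so the functor is an equivalence.

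The equivalence matches the connected \'etale algebras $E\supset D$ in $\cO$ with the connected \'etale algebras $A=B\otimes_DE\supset B$ in $\cC^s$. Here $E$ is a subobject of $A$, and $A$ is a quotient of $B\otimes E$. Since $E$ centralizes $B$, the algebra $A$ is of vertex type if and only if $E$ is. It remains to apply Theorem \ref{dictionary} and to split off $F$.
\end{proof}

\subsection{Extensions of types $D$ and $E$}

With our convention, $(p,12)$ is admissible exactly when $p\equiv\pm2\bmod12$. The pair $(30,q)$ is admissible exactly when $4\mid q$ and $q$ is prime to $15$.

\begin{theorem}\label{existence}
Let $(p,q)$ be admissible. Each module $V$ in the following table has the structure of a simple extension of $S_{p,q}$. The last column lists the lowest weights of the summands other than $M_{1,1}$.
\begin{center}\small
\renewcommand{\arraystretch}{1.5}
\begin{tabular}{|c|l|l|l|}
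\hline
type&condition&$V$&weights\\ \hline
$A$&none&$M_{1,1}$&\\ \hline
$D$&$p$ even, $p>2$&$M_{1,1}\oplus M_{p-1,1}$&$\frac{(p-2)(q-2)}8$\\ \hline
$E_6$&$q=12$&$M_{1,1}\oplus M_{1,7}$&$\frac{p-3}2$\\ \hline
$DE_6$&$q=12$, $p>2$&$\bigoplus_{s=1,5,7,11}M_{1,s}$&$\frac{p-4}4,\frac{p-3}2,\frac{5(p-2)}4$\\ \hline
$E_8$&$p=30$&$\bigoplus_{r=1,11,19,29}M_{r,1}$&$\frac{q-5}2,\frac{3(q-3)}2,\frac{7(q-2)}2$\\ \hline
\end{tabular}
\end{center}
All of them have growth $\frac32-\frac{12}{pq}$. The extensions of type $E_6$ with $p=2$ and of type $E_8$ with $q=4$ have $V_{-1/2}\ne0$. All the others are strongly rational, with $\tilde c=\frac32-\frac{12}{pq}$.
\end{theorem}

\begin{proof}
For the construction we may assume that $p$ is even. Then $4\mid q$, $m$ is odd, and $D=\1\oplus\Pi U_{p-1,q-1}$ lies in $\cO^+$. By Lemma \ref{conjugate} and Proposition \ref{onefactor}, we can form the following algebras in $\cO^+$:
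\begin{equation}\label{four}
\begin{array}{ll}
\langle1,p-1\rangle\boxtimes\langle1,q-1\rangle&(\text{type }D),\\
D\otimes\big(\langle1\rangle\boxtimes\langle1,7\rangle\big)&(\text{type }E_6),\\
\langle1,p-1\rangle\boxtimes\langle1,5,7,11\rangle&(\text{type }DE_6),\\
\langle1,11,19,29\rangle\boxtimes\langle1,q-1\rangle&(\text{type }E_8).
\end{array}
\end{equation}
Each is a product of two algebras of vertex type which centralize each other and have only $\1$ as a common summand. So each is of vertex type. Each contains $\Pi U_{p-1,q-1}$ exactly once, and hence has a subalgebra isomorphic to $D$. Theorem \ref{equivalence} now gives the extensions. Their module structure is read off by grouping the summands of \eqref{four} in pairs $\{(r,s),(p-r,q-s)\}$.

Since $V\otimes F$ is a finite sum of irreducible $W$-modules, $g(V)=\frac32-\frac{12}{pq}$. The weights in the table are values of $\Delta_{r,s}$. If $q=12$, then $p=2$ or $p\ge10$. If $p=30$, then $q=4$ or $q\ge8$. So the weights are positive apart from the two stated exceptions.

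Exclude these two cases. Then $V$ is of CFT type. We have $L(1)V_1=0$, because $L(1)$ preserves each summand and $S_{p,q}$ has no vectors of weight one. So $V_{\bar0}$ is self-dual \cite{Li}. By Theorem \ref{dictionary}(2), $(V\otimes F)_{\bar0}$ is strongly rational. Its fixed point subalgebra under the parity involution of $F$ is $V_{\bar0}\otimes F_{\bar0}$, which is $C_2$-cofinite and rational by \cite{Mi}, \cite{CM}. Both properties pass to the tensor factor $V_{\bar0}$. Thus $V$ is strongly rational.

Let $M$ be an irreducible $V_{\bar0}$-module. Its double braiding with the order two simple current $V_{\bar1}$ is $1$ or $-1$. Let $N$ be the irreducible $F_{\bar0}$-module of weight $0$ or $1/16$, respectively. Then $M\otimes N$ centralizes $V_{\bar1}\otimes F_{\bar1}$, so it is contained in an ordinary $(V\otimes F)_{\bar0}$-module. That module is a finite sum of irreducible $W$-modules, whence $g(M)+\frac12\le2-\frac{12}{pq}$. Lemma \ref{growth} gives $\tilde c=\frac32-\frac{12}{pq}$.
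\end{proof}

\section{Uniqueness of the extensions and the classification}

We now prove that the table in Theorem \ref{existence} is complete. The main point is that the two categories of type $\mathfrak{sl}_2$ can be coupled only through a simple current.

\begin{proposition}\label{twofactors}
Let $a,b\ge2$ have no common odd prime factor, and suppose that $4\nmid a$. Let $\cP$ and $\cQ$ be conjugates of $\cP_a$ and $\cP_b$, and let $E$ be an algebra of vertex type in $\cP\boxtimes\cQ^s$. Then there are algebras of vertex type $A_1\in\cP$ and $A_2\in\cQ^s$ such that one of the following holds.

{\rm(1)} $E\cong A_1\boxtimes A_2$.

{\rm(2)} $a$ is even, $a>2$, $A_1=\1$, and $E=(\1\boxtimes A_2)\oplus(X_{a-1}\boxtimes N)$ for an invertible local $A_2$-module $N\not\cong A_2$.
\end{proposition}

\begin{proof}
Apply Theorem \ref{dno} to $\cP\boxtimes\cQ^s$. The subalgebras $A_1$ and $A_2$ of $E$ are of vertex type. By \eqref{orders}, the twists of $\cP$ have order prime to $2b$, while those of $\cQ$ have order dividing $b$. Every simple summand $X_r\boxtimes Y$ of $E$ has twist $\pm1$, so $X_r$ has twist $1$.

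The ribbon category $\cP^0_{A_1}$ inherits its twist from $\cP$ \cite{KO}. Hence the twist is trivial on $\cC_1$, and $\cC_1$ is symmetric. After $\cP$ is conjugated to $\cP_a$, all dimensions in $\cC_1$ are positive. By Deligne's theorem (see \cite[Section 9.9]{EGNO}), $\cC_1\simeq\Rep G$ for a finite group $G$.

The algebra of functions on $G$ is then an algebra $A_1'\supset A_1$ of vertex type in $\cP$, with
\[
\FP A_1'=|G|\,\FP A_1.
\]
By Proposition \ref{onefactor}, both dimensions are among the numbers
\[
1,\qquad 2,\qquad 2+2\,\frac{\sin(11\pi/30)}{\sin(\pi/30)}=19.47\ldots.
\]
So either $G$ is trivial, which gives (1), or $|G|=2$, $A_1=\1$ and $A_1'=\langle1,a-1\rangle$. In the latter case the simple objects of $\cC_1$ are $\1$ and $X_{a-1}$, which gives (2).
\end{proof}

\begin{theorem}\label{uniqueness}
Let $(p,q)$ be admissible. Every simple extension of $S_{p,q}$ is isomorphic, by an isomorphism fixing $S_{p,q}$ pointwise, to exactly one of the extensions in Theorem \ref{existence}.
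\end{theorem}

\begin{proof}
The modules in the table are pairwise nonisomorphic. By Theorem \ref{equivalence}, it suffices to determine the algebras $E\supset D$ of vertex type in $\cO$.

Suppose first that $p$ and $q$ are odd. The parity of the labels defines a grading $E=E^+\oplus E^-$ with $E^+\in\cO^+$. Propositions \ref{twofactors} and \ref{onefactor} give $E^+=\1$. The part $E^-$ contains $B^{(m-1)}$ and is invertible by \eqref{graded}. So $E=D$, which is type $A$.

Now let $p=2p'$ and $q=2q'$, with $p'$ odd and $q'$ even. If $U_{r,s}$ or $\Pi U_{r,s}$ occurs in $E$, then $\Delta_{r,s}\in\frac12\Z$ by \eqref{weights}. This means that
\[
(q'r-p's)^2\equiv(p'-q')^2\pmod{4p'q'}.
\]
So $s$ is odd, and therefore so is $r$. Thus $E\in\cO^+$, and Proposition \ref{twofactors} applies with $(a,b)=(p,q)$. Recall that $E$ contains $X_{p-1}\boxtimes\Pi X_{q-1}$.

In case (1), $A_1$ contains $X_{p-1}$ and $A_2$ contains $\Pi X_{q-1}$. By Proposition \ref{onefactor}, either $A_2=\langle1,q-1\rangle$, or $q=12$ and $A_2=\langle1,5,7,11\rangle$. If $p=2$, then $A_1=\1$. So $E$ is $D$ or $\langle1,5,7,11\rangle\cong D\otimes\langle1,7\rangle$, which are types $A$ and $E_6$. If $p>2$, then either $A_1=\langle1,p-1\rangle$, or $p=30$ and $A_1=\langle1,11,19,29\rangle$. Since $(30,12)$ is not admissible, $E$ is the algebra of type $D$, $DE_6$ or $E_8$ in \eqref{four}.

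In case (2), $X_{p-1}\boxtimes\1$ does not occur in $E$, because $\Hom(\1,N)=\Hom_{A_2}(A_2,N)=0$. As a $D$-module, $E$ is unchanged by tensoring with $X_{p-1}\boxtimes\Pi X_{q-1}$. So $A_2$ does not contain $\Pi X_{q-1}$. Hence either $A_2=\langle1\rangle$, or $q=12$ and $A_2=\langle1,7\rangle$. Multiplication defines an algebra homomorphism
\[
D\otimes(\1\boxtimes A_2)\to E.
\]
Its source is connected \'etale, hence simple, so it is injective. Both sides have Frobenius--Perron dimension $2\FP A_2$, so it is an isomorphism. This gives types $A$ and $E_6$.

It remains to compare the embeddings of $D$ in a given $E$. The odd object $\Pi U_{p-1,q-1}$ occurs once in $E$, so two embeddings differ at most by a sign on this object. The parity automorphism of $E$ removes that sign.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
{\rm(1)} A simple $N=1$ vertex operator superalgebra has growth less than $3/2$ if and only if it is isomorphic to one of the superalgebras in Theorem \ref{existence}.

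{\rm(2)} The strongly rational $N=1$ vertex operator superalgebras with $\tilde c<3/2$ are exactly the superalgebras in Theorem \ref{existence} other than type $E_6$ for $(p,q)=(2,12)$ and type $E_8$ for $(p,q)=(30,4)$.

In both cases, the set $\{p,q\}$ and the type form a complete isomorphism invariant.
\end{theorem}

\begin{proof}
Let $V$ be simple with $g(V)<3/2$. The subalgebra generated by $\tau$ also has growth less than $3/2$, so it is some $S_{p,q}$ by Theorem \ref{nsfacts}. Now (1) follows from Theorems \ref{existence} and \ref{uniqueness}. Part (2) follows from (1), Lemma \ref{growth} and Theorem \ref{existence}. The growth determines $pq$, and the central charge then determines $|p-q|$. So $\{p,q\}$ is an invariant, and the last statement follows from Theorem \ref{uniqueness}.
\end{proof}

\begin{remark}
We have $c=\tilde c$ exactly when $|p-q|=2$. In that case the exceptional extensions are those of types $E_6$ and $DE_6$ for $(10,12)$ and $(14,12)$, and those of type $E_8$ for $(30,28)$ and $(30,32)$. These are the six exceptional cases of \cite{CKL}.

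The theorem also identifies tensor products. Both $S_{3,5}\otimes S_{3,5}$ and $S_{3,5}\otimes S_{2,8}$ have $\dim V_{3/2}=2$, and their pairs $(c,g)$ are $(\frac75,\frac75)$ and $(-\frac{91}{20},\frac{29}{20})$. So the first is the extension of type $DE_6$ of $S_{10,12}$, and the second is the extension of type $E_8$ of $S_{30,8}$.
\end{remark}

To treat a field of weight $1/2$ in place of the supercurrent, we apply Proposition \ref{twofactors} to a single Virasoro minimal model.

\begin{theorem}\label{virasoro}
The simple vertex operator superalgebras of growth less than $1$ are exactly the sums $\bigoplus_{s\in I}L^{a,b}_{1,s}$, where $a,b\ge2$ are coprime, $a$ is odd, and $\langle I\rangle$ is one of the algebras listed for $\cP_b$ in Proposition \ref{onefactor}. Each sum carries a unique structure of simple extension of $L^{a,b}_{1,1}$, and is strongly rational with $\tilde c=1-\frac6{ab}$.
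\end{theorem}

\begin{proof}
By Theorem \ref{virfacts}, such a superalgebra $V$ is an extension of some $L^{a,b}_{1,1}$, and we may take $a$ odd. Every irreducible module is $L^{a,b}_{r,s}$ for a unique pair with $r$ odd. If $h^{a,b}_{r,s}\in\frac12\Z$, then $br-as\equiv a-b\bmod2$, so $s$ is odd too. For odd $r,s$ we have
\[
h^{a,b}_{r,s}-h^{a,b}_{r,1}-h^{a,b}_{1,s}=-\tfrac12(r-1)(s-1)\in\Z,
\]
so the modules with odd labels form the ribbon category $\cP^{a,b}\boxtimes\cP^{b,a}$. Since $a$ is odd, Propositions \ref{twofactors} and \ref{onefactor} show that $V$ lies in $(\cP^{b,a})^s$. The list, with existence and uniqueness, now follows from Proposition \ref{onefactor} and Theorem \ref{dictionary}(1).

For $s>1$, the weight $h^{a,b}_{1,s}$ has the sign of $(s+1)a-2b$. This is positive for $s=b-1$. It is also positive for $b=12$, $s\ge5$, where $a\ge5$, and for $b=30$, $s\ge11$, where $a\ge7$. So $V$ is of CFT type. Theorem \ref{dictionary}(2) and Lemma \ref{growth} finish the proof.
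\end{proof}

In particular, the congruence conditions in \cite{ADL} are unnecessary.

\begin{corollary}\label{half}
A strongly rational vertex operator superalgebra $V$ with $\tilde c<3/2$ and $V_{1/2}\ne0$ is isomorphic to $U\otimes F$ for one of the superalgebras $U$ in Theorem \ref{virasoro}.
\end{corollary}

\begin{proof}
The invariant form of $V$ is nondegenerate on $V_{1/2}$, so $V$ contains a free fermion. Hence $V\cong U\otimes F$ with $U$ simple, and $g(U)\le\tilde c-\frac12<1$.
\end{proof}

\begin{thebibliography}{BBFLT}

\bibitem[Ad]{Ad} D. Adamovi\'c, Rationality of Neveu--Schwarz vertex operator superalgebras. \emph{Internat. Math. Res. Notices} (1997), no. 17, 865--874.

\bibitem[ADL]{ADL} C. Ai, C. Dong and X. Lin, Some exceptional extensions of Virasoro vertex operator algebras. arXiv preprint, 2018.

\bibitem[BBFLT]{BBFLT} A. Belavin, M. Bershtein, B. Feigin, A. Litvinov and G. Tarnopolsky, Instanton moduli spaces and bases in coset conformal field theory. \emph{Comm. Math. Phys.} \textbf{319} (2013), 269--301.

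\bibitem[Ca]{Ca} A. Cappelli, Modular invariant partition functions of superconformal theories. \emph{Phys. Lett. B} \textbf{185} (1987), 82--88.

\bibitem[CM]{CM} S. Carnahan and M. Miyamoto, Regularity of fixed-point vertex operator subalgebras. arXiv:1603.05645.

\bibitem[CGG]{CGG} S. Carpi, T. Gaudio and L. Giorgetti, Algebra objects in direct limit completions of compact Lie group duals and the classification of $c=1$ vertex operator algebras. arXiv:2609.00347.

\bibitem[CKL]{CKL} S. Carpi, Y. Kawahigashi and R. Longo, Structure and classification of superconformal nets. \emph{Ann. Henri Poincar\'e} \textbf{9} (2008), 1069--1121.

\bibitem[CST]{CST} K. Coulembier, M. Stroi\'nski and D. Tubbenhauer, Simple algebras and exact module categories. arXiv:2501.06629.

\bibitem[CKM]{CKM} T. Creutzig, S. Kanade and R. McRae, Tensor categories for vertex operator superalgebra extensions. \emph{Mem. Amer. Math. Soc.} \textbf{295} (2024), no. 1472.

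\bibitem[CMOY]{CMOY} T. Creutzig, R. McRae, F. Orosz Hunziker and J. Yang, $N=1$ super Virasoro tensor categories. arXiv:2412.18127.

\bibitem[CMSY]{CMSY} T. Creutzig, R. McRae, K. Shimizu and H. Yadav, Commutative algebras in braided monoidal categories and rigidity. arXiv:2409.14618.

\bibitem[CSS]{CSS} \v C. Crnkovi\'c, G. Sotkov and M. Stanishkov, Renormalization group flow for general $SU(2)$ coset models. \emph{Phys. Lett. B} \textbf{226} (1989), 297--301.

\bibitem[DMNO]{DMNO} A. Davydov, M. M\"uger, D. Nikshych and V. Ostrik, The Witt group of non-degenerate braided fusion categories. \emph{J. Reine Angew. Math.} \textbf{677} (2013), 135--177.

\bibitem[DNO]{DNO} A. Davydov, D. Nikshych and V. Ostrik, On the structure of the Witt group of braided fusion categories. \emph{Selecta Math.} \textbf{19} (2013), 237--269.

\bibitem[DL]{DLin} C. Dong and X. Lin, The extensions of $L_{sl_2}(k,0)$ and preunitary vertex operator algebras with central charges $c<1$. \emph{Comm. Math. Phys.} \textbf{340} (2015), 613--637.

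\bibitem[DM]{DM} C. Dong and G. Mason, Rational vertex operator algebras and the effective central charge. \emph{Internat. Math. Res. Notices} (2004), no. 56, 2989--3008.

\bibitem[DZ]{DZ} C. Dong and W. Zhang, On classification of rational vertex operator algebras with central charges less than 1. \emph{J. Algebra} \textbf{320} (2008), 86--93.

\bibitem[EGNO]{EGNO} P. Etingof, S. Gelaki, D. Nikshych and V. Ostrik, \emph{Tensor categories}. Amer. Math. Soc., 2015.

\bibitem[FK]{FK} J. Fr\"ohlich and T. Kerler, \emph{Quantum groups, quantum categories and quantum field theory}. Lecture Notes in Math. 1542, Springer, 1993.

\bibitem[GR]{GR} T. Gannon and B. Rayhaun, Classification of rational $c=1$ vertex operator algebras and vertex operator superalgebras. arXiv:2609.00122.

\bibitem[Ga]{Ga} T. Gaudio, Unitarity and strong graded locality of holomorphic vertex operator superalgebras with central charge at most 24. arXiv preprint, 2024.

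\bibitem[GS]{GS} P. Goddard and A. Schwimmer, Factoring out free fermions and superconformal algebras. \emph{Phys. Lett. B} \textbf{214} (1988), 209--214.

\bibitem[GK]{GK} M. Gorelik and V. Kac, On simplicity of vacuum modules. \emph{Adv. Math.} \textbf{211} (2007), 621--677.

\bibitem[H]{H} Y.-Z. Huang, Rigidity and modularity of vertex tensor categories. \emph{Commun. Contemp. Math.} \textbf{10} (2008), 871--911.

\bibitem[HKL]{HKL} Y.-Z. Huang, A. Kirillov Jr. and J. Lepowsky, Braided tensor categories and extensions of vertex operator algebras. \emph{Comm. Math. Phys.} \textbf{337} (2015), 1143--1159.

\bibitem[IK1]{IK1} K. Iohara and Y. Koga, Representation theory of Neveu--Schwarz and Ramond algebras I: Verma modules. \emph{Adv. Math.} \textbf{178} (2003), 1--65.

\bibitem[IK2]{IK2} K. Iohara and Y. Koga, \emph{Representation theory of the Virasoro algebra}. Springer, 2011.

\bibitem[KW]{KW} V. Kac and M. Wakimoto, Modular invariant representations of infinite-dimensional Lie algebras and superalgebras. \emph{Proc. Natl. Acad. Sci. USA} \textbf{85} (1988), 4956--4960.

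\bibitem[KO]{KO} A. Kirillov Jr. and V. Ostrik, On a $q$-analogue of the McKay correspondence and the ADE classification of $\widehat{\mathfrak{sl}}_2$ conformal field theories. \emph{Adv. Math.} \textbf{171} (2002), 183--227.

\bibitem[La]{La} M. Lashkevich, Superconformal 2D minimal models and an unusual coset construction. \emph{Modern Phys. Lett. A} \textbf{8} (1993), 851--860.

\bibitem[Li]{Li} H. Li, Symmetric invariant bilinear forms on vertex operator algebras. \emph{J. Pure Appl. Algebra} \textbf{96} (1994), 279--297.

\bibitem[M]{M} G. Mason, Lattice subalgebras of strongly regular vertex operator algebras. In \emph{Conformal field theory, automorphic forms and related topics}, Springer, 2014, 31--53.

\bibitem[Mi]{Mi} M. Miyamoto, $C_2$-cofiniteness of cyclic-orbifold models. \emph{Comm. Math. Phys.} \textbf{335} (2015), 1279--1286.

\bibitem[W]{W} W. Wang, Rationality of Virasoro vertex operator algebras. \emph{Internat. Math. Res. Notices} (1993), no. 7, 197--211.

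\bibitem[X]{X} S. Xu, Classification of strongly rational vertex operator algebras with central and effective central charge one. arXiv:2609.29489.

\bibitem[Z]{Z} Y. Zhu, Modular invariance of characters of vertex operator algebras. \emph{J. Amer. Math. Soc.} \textbf{9} (1996), 237--302.

\end{thebibliography}
\end{document}
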